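\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\HH{{\mathcal H}}
\def\PP{{\mathcal P}}
\def\CC{{\mathcal C}}
\def\e{{\rm e}}
\def\dd{\,{\rm d}}
\def\tr{{\bf t}}
\def\nn{{\bf n}}
\def\fm{{\mathfrak m}}
\def\fs{{\mathfrak s}}
\def\dA{d_{\rm A}}
\def\dF{d_{\rm F}}
\def\slog{\operatorname{slog}}
\def\curl{\operatorname{curl}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title[Attractors that are not almost homogeneous]{Navier--Stokes attractors that are not almost homogeneous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the global attractor of the two-dimensional Navier--Stokes equations, with no-slip boundary conditions and a smooth time-independent force, need not be almost homogeneous. The domain is a semi-infinite channel with circular obstacles. The attractor is compact and has finite box-counting dimension, but its Assouad dimension is infinite and it has no almost bi-Lipschitz embedding, linear or not, into any Euclidean space. For the same force there are smooth bounded domains in which the Grashof number and the box-counting dimension stay bounded while every Assouad $(\alpha,\beta)$-dimension of the attractor is arbitrarily large.
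\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the metric structure of the global attractor of the two-dimensional Navier--Stokes equations
\begin{equation}\label{nse}
\partial_tu-\Delta u+(u\cdot\nabla)u+\nabla\pi=f,\qquad\nabla\cdot u=0,\qquad u|_{\partial\Omega}=0,
\end{equation}
where $f$ does not depend on time. If $\Omega$, bounded or not, supports a Poincar\'e inequality with constant $\lambda_1>0$, then there is a compact global attractor $\A\subset L^2$, and its upper box-counting dimension satisfies
\begin{equation}\label{rosa}
\dF(\A)\le c(1+G^2),\qquad G=\|f\|_{L^2}/\lambda_1,
\end{equation}
with $c$ absolute (Rosa, 1998). We call $G$ the {\it Grashof number}. It follows that $\A$ embeds linearly into some $\R^k$ with a H\"older inverse (Foias \& Olson, 1996; Hunt \& Kaloshin, 1999). That is too rough to carry the vector field on $\A$ to a well-posed ordinary differential equation, and so one asks for an inverse that is Lipschitz, at least up to a logarithm.

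The relevant covering condition was isolated by Olson \& Robinson (2010). Write $\slog r=\log(r+r^{-1})$, and let ${\mathcal N}_X(r,\rho)$ be the number of balls of radius $\rho$ needed to cover any ball of radius $r$ in $X$. Then $X$ is {\it almost homogeneous} if
\begin{equation}\label{ah}
{\mathcal N}_X(r,\rho)\le M(r/\rho)^s\,\slog(r)^\beta\slog(\rho)^\alpha\qquad(0<\rho<r)
\end{equation}
for some $M,s,\alpha,\beta$. The infimum of the admissible $s$ is denoted by $\dA^{\alpha,\beta}(X)$, and $\dA=\dA^{0,0}$ is the Assouad dimension. A Lipschitz map $F$ is {\it almost bi-Lipschitz} if $|F(x)-F(y)|\ge c\,d(x,y)/\slog(d(x,y))^\gamma$ for some $c>0$ and $\gamma$.

Olson \& Robinson obtained linear maps of this kind into $\R^k$ when $X-X$ is almost homogeneous. They ended by asking whether the Assouad dimension of the attractor of a dissipative equation, or of its set of differences, can be bounded. The embedding questions on their list have recently been settled. A homogeneous subset of a Hilbert space need not have a bi-Lipschitz embedding into any $\R^k$ (OpenAI, 2026), while a metric space has an almost bi-Lipschitz one if and only if it is almost homogeneous (Fukano, 2026). For attractors, then, everything depends on \eqref{ah}.

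Eden, Kalantarov \& Zelik (2013) showed that the attractor of an abstract parabolic equation, with a nonlocal nonlinearity built for the purpose, need not lie in any finite-dimensional log-Lipschitz manifold. Kostianko \& Zelik (2018) found reaction-diffusion-advection systems with no inertial manifold. In both works one is free to design the nonlinearity. For \eqref{nse}, where only $\Omega$ and $f$ can be chosen, the question appears to have remained open.

We answer it in the negative. There is a force $f\in C_c^\infty(\R^2)$ and an increasing sequence of smooth bounded domains $\Omega_N$, all in one strip, whose attractors satisfy
$$
\sup_N\dF(\A_N)<\infty\qquad\hbox{and}\qquad\dA^{\alpha,\beta}(\A_N)\ge N\quad\hbox{for all }\alpha,\beta
$$
(Theorem \ref{bounded}). So \eqref{rosa} has no counterpart for any of these dimensions, or for the dimension of an inertial manifold. In the union of the $\Omega_N$, a channel with circular obstacles, {\it the attractor has finite box-counting dimension but is not almost homogeneous} (Theorem \ref{main}). The areas of the $\Omega_N$ tend to infinity, and we do not decide whether $\dA(\A)$ can be infinite in a single bounded domain or on the torus.

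The mechanism is as follows. The domain is mirror symmetric, and the force drives a symmetric chaotic flow at one end. Elsewhere there is a chain of $n$ unforced chambers, each containing one slowly decaying antisymmetric vortex. By symmetry the chaotic flow cannot excite these vortices, but it alters the rate at which the first decays. Once they have been set in motion, the direction of the vector of their $n$ amplitudes therefore records the history of the chaotic flow, and is forgotten far more slowly than the amplitudes decay. Exponentially many histories then give well separated points in one very small ball. The box-counting dimension does not notice such balls, but \eqref{ah} does.

Several ingredients are borrowed. Small obstacles act as friction (Cioranescu \& Murat, 1982; Allaire, 1991), and weakly coupled chambers have long been used to prescribe spectra (Colin de Verdi\`ere, 1987). Our source of instability is the vortex of Vishik (2018), which Kostianko et al.~(2025) used to bound $\dF(\A)$ from below. We reach chaos through a triple zero eigenvalue, as in Arneodo et al.~(1985) and Ib\'a\~nez \& Rodr\'\i guez (2005); a homoclinic tangle for the two-dimensional equations has also just been validated numerically in arXiv:2612.09214. The use of a horseshoe to select maps from an iterated function system follows Gorodetski \& Ilyashenko (1999).

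In Section 2 we enlarge the class of domains by allowing friction and porous screens, and Section 3 collects some generic properties. Section 4 constructs the chaotic flow. In Section 5 we attach the chain of chambers and derive the equation for their amplitudes. Section 6 contains the main theorems, and Section 7 lists some open problems.

\section{Obstacles, friction and screens}

Let $\HH=L^2(\R^2;\R^2)$, with norm $\|\cdot\|$. Fields are extended by zero, and pairings of complex fields are bilinear. We write $V(\Omega)$ for the closure in $H^1$ of the solenoidal fields in $C_c^\infty(\Omega)$, and
$$
\<K_vy,w\>=-\int(v\otimes y+y\otimes v):\nabla w,
$$
so that $(u\cdot\nabla)u=\frac12K_uu$.

\subsection{Media}

\begin{definition}
A {\it medium} is a smooth bounded domain $\Omega\subset\{|x_2|<3\}$ together with a {\it friction} $m\dd x+m'\dd s$. The densities $m,m'$ take values in $[0,\infty]$, and $m'$ is carried by finitely many smooth curves. We let $A$ be the operator of the form
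$$
a(u,w)=\int\nabla u:\nabla w\dd x+\int m\,u\cdot w\dd x+\int m'\,u\cdot w\dd s,
$$
defined on those $u\in V(\Omega)$ with $a(u,u)<\infty$, and $\Phi^t$ the semiflow of $\partial_tu+Au+\frac12K_uu=f$.
\end{definition}

Without friction this is \eqref{nse}. By first projecting onto the closure of the form domain we regard $A^{-1}$, $\e^{-tA}$ and $\Phi^t$ as maps on $\HH$. Two media are {\it close} if their operators $A^{-1}$ are close in norm. For media in a fixed bounded set, Mosco convergence of the forms implies convergence in this sense, by Rellich's theorem. This covers increasing limits of frictions, and dents that shrink to a point of the boundary.

\begin{lemma}\label{stable}
Fix $f$. Every bounded complete solution satisfies $\|u\|_{H^1}+\|\partial_tu\|\le C$, where $C$ does not depend on the medium. If media in a fixed bounded set converge, then the maps $(t,u)\mapsto\Phi^tu$ converge in $C^2$ on bounded subsets of $[t_0,\infty)\times\HH$ for each $t_0>0$, and for smooth $v$ the resolvents of $A+K_v$ converge in norm.
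\end{lemma}

\begin{proof}
The usual two-dimensional theory needs only $a(u,u)\ge\|\nabla u\|^2$ and the inequalities of Poincar\'e and Ladyzhenskaya. It gives the first statement, and bounds on all derivatives of $\Phi^tu$ that are the same for every medium.

Since $\e^{-tA}$ is a continuous function of $A^{-1}$, it converges in norm on $\HH$ for each $t>0$. It is uniformly bounded from $H^{-1}$ to $H^1$, so it also converges from $H^{-1/2}$ to $H^{1/2}$. The same is true of $A^{-1}$, which proves the statement on resolvents.

Now let the initial data converge weakly. The solutions are bounded in $L^\infty_tL^2\cap L^2_tH^1$, and their nonlinear terms in $L^{4/3}_tH^{-1/2}$. By Duhamel's formula and the compactness of $\e^{-tA}$, a subsequence converges strongly to a solution for the limiting medium, and that solution is unique. So $\Phi^t$ converges uniformly on bounded sets, and its derivatives converge by interpolation.
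\end{proof}

Friction can always be traded for obstacles. This is the effect found by Cioranescu \& Murat and by Allaire; we include a proof because our friction is not constant.

\begin{lemma}\label{holes}
Suppose that the friction of a medium $\Omega$ vanishes in an open convex set $Q$, possibly empty. Then the medium is a limit of frictionless media obtained by removing finitely many disjoint closed discs from $\Omega\setminus\overline Q$. Mirror symmetry can be preserved.
\end{lemma}

\begin{proof}
Truncate the densities, spread the mass on each curve over a thin layer outside $Q$, and smooth. This reduces us to a smooth $m$ with $m'=0$. At each $x_k\in h\Z^2$ with $m(x_k)>0$ and $B(x_k,h)\subset\Omega\setminus\overline Q$, remove the disc whose radius $r_k$ is given by $4\pi/\log(1/r_k)=h^2m(x_k)$.

Let $u=\nabla^\perp\psi\in C_c^\infty(\Omega)$. In $B(x_k,h^2)$ replace $\psi$ by $\psi(x_k)+\eta_k(\psi-\psi(x_k))$. Here $\eta_k$ rises from $0$ at radius $r_k$ to $1$ at radius $h^2$, linearly in $\log|x-x_k|$ apart from smoothing at the two ends. Each disc adds $(4\pi+o(1))|u(x_k)|^2/\log(1/r_k)+o(h^2)$ to $\int|\Delta\psi|^2$. The total tends to $\int m|u|^2$, so we have a recovery sequence.

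Conversely, let $u_h$ vanish on the discs and be bounded in $H^1$. Let $\bar u(r)$ be its mean over the circle $|x-x_k|=r$. The first angular harmonic of $\curl u_h$ has amplitude $2|\bar u'(r)|$, so
$$
\int_{B(x_k,h^2)}|\curl u_h|^2\ge4\pi\int_{r_k}^{h^2}|\bar u'|^2r\dd r\ge h^2m(x_k)|\bar u(h^2)|^2.
$$
The squared difference between $\bar u(h^2)$ and the mean over the lattice cell is at most $C\log(1/h)$ times the Dirichlet integral over the cell. The balls $B(x_k,h^2)$ have total area $O(h^2)$, and $\|\curl u_h\|=\|\nabla u_h\|$. Hence $\liminf\|\nabla u_h\|^2\ge a(u,u)$ whenever $u_h\to u$ in $\HH$.
\end{proof}

\subsection{Rooms and screens}

A {\it room} is a smooth connected open set $R$ such that $m$ is smooth on $\overline R$ and $m'=\infty$ on $\partial R$. Outside the rooms we always take $m=\infty$. Suppose that two rooms share a boundary arc, and let $\chi\ge0$ be a smooth function that is positive precisely on a subarc $S$ lying strictly inside it. We open a {\it screen} of resistance $\sigma$ by setting $m'=\sigma/\chi$ on $S$. As $\sigma\to\infty$ the medium converges to the sealed one. Each of our screens will disconnect the fluid, so the flux through it is always zero.

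A velocity $\psi$ with pressure $\pi$ has {\it traction} $\tr(\psi)=\partial_\nn\psi-\pi\nn$, where $\nn$ points out of its room. On each screen we subtract a constant multiple of $\nn$ so that $\chi\tr(\psi)$ has zero flux.

Let $\psi\in H^2(R)\cap V(R)$ and $\pi\in H^1(R)$. By extending the Cauchy data of a stream function we obtain a solenoidal field $\varphi=\varphi(\psi)$ that is supported near the screens of $R$, equals $\chi\tr(\psi)$ on them, and vanishes on all other walls. It satisfies $\|\varphi\|_{H^1}\le C(\|\psi\|_{H^2}+\|\nabla\pi\|)$, and it can be taken smooth if $\psi$ and $\pi$ are. Let $a^0$ denote $a$ without the terms carried by curves. In $a(y,\psi-\varphi/\sigma)$ the screen term of $\varphi$ cancels the boundary term in Green's formula for $\psi$, and so
\begin{equation}\label{key}
a(y,\psi-\varphi/\sigma)=(y,-\Delta\psi+m\psi+\nabla\pi)_R-\sigma^{-1}a^0(y,\varphi)
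\end{equation}
for every $y$ in the form domain. All our asymptotic formulae come from this identity. Note that $a^0(\cdot,\varphi)$ is continuous in the norm of $\HH$ when $\varphi$ is smooth.

\begin{lemma}\label{leak}
Let $R$ be a union of unforced rooms whose screens have resistance $\sigma$. If $u$ is a bounded complete solution and $\sup_t\|u\|_{L^2(R)}$ is small enough, then
$$
\int_t^{t+1}\|u\|_{L^2(R)}^2\le C\sigma^{-2}\qquad\hbox{for all }t.
$$
The constant depends on $f$ and on the shapes, frictions and functions $\chi$ of the individual rooms, but not on their number.
\end{lemma}

\begin{proof}
In each room solve $-\Delta\psi+m\psi+\nabla\pi=u(t)$, and test the equation with $\psi-\varphi/\sigma$. The term $\<K_uu,\psi\>$ is at most $C\|u\|_{L^4(R)}\|u\|_{L^2(R)}^2$, and $\|u\|_{L^4(R)}$ is small by interpolation. By Lemma \ref{stable} the terms containing $\varphi$ are at most $C\sigma^{-1}\|u\|_{L^2(R)}$. So \eqref{key} gives
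$$
\frac{\rm d}{{\rm d}t}(u,\psi)+\|u\|_{L^2(R)}^2\le C\sigma^{-2}.
$$
The function $(u,\psi)$ is bounded on $\R$ and lies between $0$ and $C\|u\|^2_{L^2(R)}$. It is therefore $O(\sigma^{-2})$, and we integrate.
\end{proof}

\begin{lemma}\label{matrix}
Let $v$ be smooth, solenoidal and compactly supported in the rooms. Let $z$ be a semisimple eigenvalue of $L=A+K_v$ for the sealed rooms, with eigenfunctions $e_j$ and dual eigenfunctions $e_i^*$ of the transpose $L^T$, each supported in one room. Open screens of resistance $\sigma$ and add $\sigma^{-1}P$ to $L$, where $P$ comes from a change of $m$ and $v$. Then on the spectral subspace near $z$ the new operator has the matrix
$$
z\delta_{ij}+\sigma^{-1}\Big(\<Pe_j,e_i^*\>-\int_S\chi\,\tr(e_j)\cdot\tr(e_i^*)+o(1)\Big).
$$
If $P$ depends analytically on parameters, the error is $o(1)$ in $C^1$.
\end{lemma}

\begin{proof}
Use the coordinates $h_i(y)=(y,e_i^*-\varphi_i/\sigma)$, where $\varphi_i=\varphi(e_i^*)$ is supported away from $v$. By \eqref{key}, the new operator takes $y$ to a vector with coordinates
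$$
zh_i(y)+\sigma^{-1}\big(\<Py,e_i^*\>-a^0(y,\varphi_i)+z(y,\varphi_i)\big)+O(\sigma^{-2}\|y\|).
$$
The spectral subspace converges to the span of the $e_j$, and $a^0(e_j,\varphi_i)-z(e_j,\varphi_i)=\int_S\tr(e_j)\cdot\varphi_i$. The convergence is locally uniform for complex parameters, which gives the last statement.
\end{proof}

\section{Generic friction}

We shall need many quantities to be non-zero. Almost all of them are dealt with by one observation.

\begin{lemma}\label{ucp}
Let $y_1,y_2$ be non-zero solenoidal fields in a room, smooth up to an arc $\Gamma$ of its boundary and vanishing on $\Gamma$. Suppose that each solves an equation $-\Delta y+(b\cdot\nabla)y+By+\nabla\pi=0$ with smooth complex coefficients. Then $\tr(y_1)$ is not a constant multiple of $\nn$ on any subarc of $\Gamma$, and $y_1\cdot y_2$ does not vanish identically near $\Gamma$.
\end{lemma}

\begin{proof}
The pair $U=(y,\curl y)$ satisfies $|\Delta U|\le C(|U|+|\nabla U|)$. If the second and third normal derivatives of the stream function both vanished on a subarc, we could extend $U$ by zero across it, and unique continuation would give $y=0$. By the tangential component of the equation, this is what happens when $\tr(y)$ is a constant multiple of $\nn$.

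It follows that on some subarc the two stream functions vanish to exact orders $p,q\in\{2,3\}$, with non-zero leading coefficients $B_1,B_2$. At distance $d$ from this subarc, $y_1\cdot y_2=pqB_1B_2\,d^{p+q-2}+O(d^{p+q-1})$.
\end{proof}

By a {\it boundary datum} we mean a non-zero smooth field with zero flux, supported in a short boundary arc or in a mirror pair of such arcs. Part (i) below is in the spirit of Uhlenbeck (1976).

\begin{lemma}\label{generic}
Let $L=A+K_v$ in a sealed room $R$, with $v\in C_c^\infty(R)$, and let $g,g'$ be boundary data. Suppose that $m>0$ near a boundary arc that is disjoint from their supports. Each of the following can be achieved by an arbitrarily small change of $m$ within $\{m>0\}$.
\begin{enumerate}
\item[(i)] All eigenvalues of $L$ with ${\rm Re}\,z\le1$ are simple.
\item[(ii)] The eigenfunction $e$ of a given simple eigenvalue of $L$, or of $L^T$, satisfies $\int g\cdot\tr(e)\ne0$.
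\item[(iii)] For a given $s$ outside the spectrum, the solution of $(L-s)U=0$ with boundary values $g'$ satisfies $\int g\cdot\tr(U)\ne0$.
\end{enumerate}
If everything is mirror symmetric, and $g$ has the parity of $e$ or of $g'$, then (ii) and (iii) need only symmetric changes. If $R$, $m$ and $v$ are rotationally symmetric, then radial changes give (i) within each angular harmonic.
\end{lemma}

\begin{proof}
A dot denotes the derivative with respect to $m$ in a direction $\delta$.

(i) Consider the finitely many eigenvalues inside a fixed contour. Perturb $m$ so that the number of distinct ones is locally maximal, and then so that the dimensions of their eigenspaces are locally minimal. Eigenvalues and eigenspaces now vary smoothly. If $z$ is not simple, there are eigenfunctions $e$ of $L$ and $e^*$ of $L^T$ with $(e,e^*)=0$. Differentiating $(L-z)e=0$ gives $\int\delta\,e\cdot e^*=0$ for all $\delta$, contrary to Lemma \ref{ucp}.

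(ii) Suppose that the integral vanishes for all nearby $m$. This is the solvability condition for $(L^T-z)W=0$ with boundary values $g$, and we may take $(W,e)=0$. Since $(L-z)\dot e=(\dot z-\delta)e$, Green's formula gives $\int\delta\,W\cdot e=\int g\cdot\tr(\dot e)=0$. This again contradicts Lemma \ref{ucp}.

(iii) The derivative of the integral is $\int\delta\,W\cdot U$, where $(L^T-s)W=0$ and $W$ has boundary values $g$.

In the symmetric cases the products that occur are even or radial, so it is enough to use even or radial $\delta$.
\end{proof}

\section{A chaotic medium}

In this section we construct a horseshoe. The medium will be shrunk afterwards, so for now we ignore the width of the strip. Any solenoidal $v$ that is smooth and compactly supported in the rooms is an equilibrium for some $f\in C_c^\infty$, and $L=A+K_v$ is the linearisation there. Adding a constant to $m$ shifts the spectrum of $L$.

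We start from the theorem of Vishik (2018), in the compactly supported form of Albritton, Bru\'e \& Colombo (2022, Section 2). It provides a rotationally symmetric solenoidal $v\in C_c^\infty(\R^2)$ and an integer $k\ge2$ such that
\begin{equation}\label{euler}
w\mapsto v\cdot\nabla w+(\nabla^\perp\Delta^{-1}w)\cdot\nabla\curl v
\end{equation}
has an eigenvalue with negative real part on the $k$-fold symmetric functions in $L^2(\R^2)$.

\begin{lemma}\label{vortex}
There is a disc $D$ with rotationally symmetric $m>0$ and $v\in C_c^\infty(D)$, an integer $k_0\ge1$, and a family $P_\eta$ of changes of $m$ and $v$, affine in $\eta\in\R$, with the following properties.
\begin{enumerate}
\item[(i)] The eigenvalues of $L$ on the imaginary axis are semisimple, and belong to angular harmonics $k$ with $0<|k|\le k_0$.
\item[(ii)] The kernel of $L$ contains exactly one mode from each of the harmonics $\pm k_0$. On the eigenspaces in (i) the matrix of $P_\eta$ is diagonal and independent of $\eta$, except for the block
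$$
\begin{pmatrix}ia_1&\eta a_2\\ \eta\bar a_2&-ia_1\end{pmatrix},\qquad a_1>0,\quad a_2\ne0,
$$
on these two modes. The other diagonal entries are not real.
\end{enumerate}
\end{lemma}

\begin{proof}
The second term of \eqref{euler} is compact, and in ${\rm Re}\,z<0$ the resolvent of $v\cdot\nabla-\nu\Delta$ converges strongly as $\nu\to0$. So the eigenvalue survives a small viscosity, which we normalise to $1$ by rescaling $v$. It also survives the restriction to a large disc, since for ${\rm Re}\,z<0$ the compact operators $K_v(A-z)^{-1}$ on $L^2({\rm supp}\,v)$ converge in norm as the radius grows.

Add a little friction and apply the radial version of Lemma \ref{generic}(i). Then increase $m$ by a constant until an eigenvalue lies on the imaginary axis. On the harmonic $0$ we have $L=A>0$. Let $k_0$ be the largest harmonic with an imaginary eigenvalue, and take its imaginary eigenvalue with the largest imaginary part.

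The Coriolis force is a gradient, so $K_{x^\perp}$ acts on the harmonic $k$ as multiplication by $ik$. Adding a rigid rotation to $v$ therefore moves our eigenvalue to $0$. After this the harmonics $\pm k_0$ have no other imaginary eigenvalue in common. The resolvent of $L$ depends continuously on $v\in L^4$. We may thus replace $x^\perp$ by a nearby rotationally symmetric $v_1\in C_c^\infty(D)$, adjusting the rate of rotation and the constant in $m$ so that $0$ remains an eigenvalue.

Put $P_\eta=K_{v_1}+c_0+\eta\,\delta(r)\cos2k_0\theta$. The first two terms give diagonal entries close to $ik$, and we choose the small real constant $c_0$ so that the entry of our mode is imaginary. Among the harmonics $|k|\le k_0$ the last term couples only $k_0$ with $-k_0$. By Lemma \ref{ucp}, $a_2\ne0$ for a suitable $\delta$.
\end{proof}

We write $N(\eta)$ for the matrix of $P_\eta$ on $\ker L$. Its determinant changes sign at $\eta_0=a_1/|a_2|$, where the block is nilpotent. This change of sign yields a non-degenerate nonlinearity without any computation.

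\begin{lemma}\label{fold}
There are $m>0$ and $v\in C_c^\infty(D)$ for which $0$ is a simple eigenvalue of $L$ and $q=\<K_ee,e^*\>\ne0$, where $e$ and $e^*$ span the kernels of $L$ and $L^T$.
\end{lemma}

\begin{proof}
For small $t>0$ and a suitable $\eta$ on one side of $\eta_0$, the operator $L+tP_\eta$ is invertible and has an odd number of negative eigenvalues. Fix the corresponding friction. The map $F(u)=Au+\frac12K_uu$ is analytic, proper and Fredholm, with degree $1$ (cf.~Foias \& Temam, 1977), and we have just found a regular point of index $-1$. Regular values near its image have at least three preimages, while those near $0$ have one.

By Sard's theorem we can join two such values by a segment of smooth forces to which $F$ is transverse. Its preimage is a compact analytic one-manifold, some component of which has both ends over the same end of the segment. At a turning point $v$ of that component, $L$ has a one-dimensional kernel and $v$ is isolated in $F^{-1}(F(v))$.

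Near this point the pairs $(v,m)$ with $L$ singular form a hypersurface. Its tangent space is given by $\<K_{\dot v}e+\dot me,e^*\>=0$, a non-trivial condition by Lemma \ref{ucp}. If $q$ vanished on the hypersurface, then the vector field $(e,0)$ would be tangent to it. Since $F$ would be constant along the integral curves, $v$ would not be isolated. So $q\ne0$ on an open part of the hypersurface, in which we may take $v\in C_c^\infty(D)$.

If $0$ has a Jordan block there, add $t\delta$ to $m$, where $\int\delta\,e\cdot e^*\ne0$. The block splits into simple eigenvalues, and for a suitable sign of $t$ one of them is real. Shift it back to $0$. By continuity $q$ is still non-zero.
\end{proof}

\begin{lemma}\label{triple}
There is a medium, made of two rooms joined by a screen, and a compactly supported equilibrium $v$ with the following properties. The only imaginary eigenvalue of $L$ is $0$, it has a single Jordan block of size three, and $\<K_ee,e^*\>\ne0$. Three parameters in $m$ and $v$ vary the coefficients of the corresponding cubic characteristic polynomial independently.
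\end{lemma}

\begin{proof}
Take the disc of Lemma \ref{vortex}, and dent the disc of Lemma \ref{fold} slightly so that the two share an arc $S$. Let $e_D$ and $e_D^*$ be the real fields that span the kernels of $N(\eta_0)$ and its transpose. We apply Lemma \ref{generic} in the dented room, and shift its eigenvalue back to $0$. In this way its imaginary eigenvalues become simple, its value $q_0$ of $q$ stays non-zero, and its null vectors satisfy
\begin{equation}\label{coupled}
\int_S\chi\,\tr(e_0)\cdot\tr(e_D^*)\ne0,\qquad\int_S\chi\,\tr(e_0^*)\cdot\tr(e_D)\ne0.
\end{equation}

Open a screen on $S$. Perturb by $(\epsilon\sigma)^{-1}$ times a constant friction in the dented room, and by $(\epsilon\sigma)^{-1}(\lambda+P_\eta)$ in the disc. By Lemma \ref{matrix}, $\epsilon\sigma$ times the matrix near $0$ converges, as $\sigma\to\infty$, to
$$
M=\begin{pmatrix}\xi&\epsilon c\\ \epsilon b&N\end{pmatrix},\qquad N=N(\eta)+\lambda+\epsilon N_1.
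$$
Here $b$, $c$ and $N_1$ are fixed, and $(\xi,\lambda,\eta)$ are free parameters near $(0,0,\eta_0)$.

Let $z^2-b_1z+b_0$ be the factor of $\det(N-z)$ that carries its two small roots. Then $(b_1,b_0)$ can replace $(\lambda,\eta)$ as parameters, and $b_1=2\lambda+O(\epsilon)$. The small eigenvalues of $M$ are the zeros of
$$
(\xi-z)(z^2-b_1z+b_0)-\epsilon^2H(z),
$$
where $H$ is $c\,{\rm adj}(N-z)\,b$ divided by the other factor of $\det(N-z)$. By \eqref{coupled}, $H(0)$ has a non-zero limit $H_0$ as $(\epsilon,\lambda,\eta)\to(0,0,\eta_0)$.

Substitute $(\xi,b_1,b_0)=(\epsilon^{2/3}\xi',\epsilon^{2/3}b_1',\epsilon^{4/3}b_0')$. As $\epsilon\to0$ the conditions for a triple zero at $z=0$ become
$$
\xi'+b_1'=0,\qquad\xi'b_1'+b_0'=0,\qquad\xi'b_0'=H_0.
$$
These have a non-degenerate solution with $\xi'=H_0^{1/3}$. So for small $\epsilon$ the matrix $M$ has a triple zero eigenvalue, which the parameters unfold fully, at a point where $|\xi|$ and $|\lambda|$ are comparable to $\epsilon^{2/3}$.

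At that point $\|N^{-1}\|=O(\epsilon^{-4/3})$. The kernel of $M$ is therefore spanned by a single vector $(1,\zeta)$, with $\zeta=O(\epsilon^{-1/3})$. The components of $\zeta$ outside the harmonics $\pm k_0$ are $O(\epsilon^{2/3})$. The same holds for $M^T$. In the disc the trilinear form $\<K_\cdot\,\cdot,\cdot\>$ vanishes unless the three harmonics sum to zero, and so at most one of them can be $\pm k_0$. Hence $\<K_ee,e^*\>=q_0+O(\epsilon)\ne0$.

The remaining eigenvalues of $M$, and those of the analogous matrices at the other imaginary eigenvalues of the sealed rooms, have the form $\xi+O(\epsilon)$ or $\lambda+c_j+O(\epsilon)$ with $c_j$ fixed. For small $\epsilon$ none of them is imaginary. Fix such an $\epsilon$, take $\sigma$ large, and apply the implicit function theorem.
\end{proof}

In the next statement tractions are compared modulo constant pressures.

\begin{proposition}\label{chaos}
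There is a medium and a force $f\in C_c^\infty$ with the following properties.
\begin{enumerate}
\item[(i)] A Poincar\'e map has a hyperbolic horseshoe on two symbols. We write $\gamma_0,\gamma_1$ for the periodic orbits through its fixed points, and $\tau_0$ for the period of $\gamma_0$.
\item[(ii)] The unstable manifold of a hyperbolic equilibrium meets the stable manifold of $\gamma_0$ transversally, along an orbit $u_1$.
\item[(iii)] On some arc of the wall the mean tractions of $\gamma_0$ and $\gamma_1$ differ. So do the tractions of $u_1(t)$ and $u_1(t+\tau_0)$, for some $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider first the Michelson equation
\begin{equation}\label{mich}
X'''+X'+\tfrac12X^2=c^2.
\end{equation}
Wilczak (2006) proved, with computer assistance, that for certain $c>0$ its equilibria $\pm\sqrt2c$ have homoclinic orbits. They are saddle-foci, and the flow preserves volume, so Shilnikov's eigenvalue condition holds. Take the equilibrium whose unstable manifold is two-dimensional.

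Shilnikov's analysis of the return map (Shilnikov, 1965; Guckenheimer \& Holmes, 1983, \S6.5) provides a sequence of periodic orbits that accumulate on the loop. Any two consecutive ones far enough along the sequence are the fixed points of a hyperbolic horseshoe. The stable curves of this horseshoe follow the spiral of the inverse return map, and cross the local unstable manifold of the equilibrium transversally.

On a periodic orbit the mean of $X^2$ is $2c^2$, so the mean of $X$ is less than $\sqrt2c$ in modulus. Along our sequence this modulus tends to $\sqrt2c$. We can therefore choose two consecutive orbits on which $X$ has different means.

Now adjust the parameters in Lemma \ref{triple} so that the cubic becomes $z^3+\epsilon^2z$. Add a force $\epsilon^6g$, where $g\in C_c^\infty$ and $(g,e^*)\ne0$. On the centre manifold choose coordinates $X_1,X_2,X_3$ that put the linear part in companion form. After normalising these and $g$, the reduced equations are
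$$
\dot X_1=X_2+\cdots,\qquad\dot X_2=X_3+\cdots,\qquad\dot X_3=\epsilon^6c^2-\epsilon^2X_2-\tfrac12X_1^2+\cdots,
$$
because the coefficient of $X_1^2$ in the last of them is a non-zero multiple of $\<K_ee,e^*\>$. If $X_j$ is measured in units of $\epsilon^{j+2}$ and time in units of $\epsilon^{-1}$, this system converges to \eqref{mich} in $C^1$ on bounded sets. The directions transverse to the centre manifold are hyperbolic, so (i) and (ii) hold for small $\epsilon$.

Along these orbits $u=v+\epsilon^3Xe+o(\epsilon^3)$. By Lemma \ref{ucp}, $e$ has non-trivial traction on some arc of the wall, and (iii) follows.
\end{proof}

\section{Attaching a chain of rooms}

From now on all media and forces are symmetric under $x_2\mapsto-x_2$. We write $u^\sharp$ for the mirror image of $u$, and call $u$ symmetric or antisymmetric if $u^\sharp=\pm u$. The lowest Stokes eigenvalue of the unit disc is $14.68\ldots$; it is simple, with an antisymmetric vortex as eigenfunction, and the next one exceeds $26$. This accounts for the numbers $16$ and $17$ below.

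\subsection{Symmetric horseshoes}

Let $\PP(u)=\Phi^{\tau(u)}u$ be the Poincar\'e map onto a symmetric hypersurface, regarded as a map on an open subset of $\HH$. Given a compact invariant set of symmetric points, we call $s$ a {\it decay rate} if the cocycle $\e^{s\tau}D\PP$ over that set has no exponential dichotomy. Restricting the cocycle gives symmetric and antisymmetric decay rates.

\begin{definition}\label{def}
Let $16<\mu<17$. A medium is {\it $\mu$-chaotic} if the following three conditions hold.

(H1) The map $\PP$ has an invariant set of symmetric points $p(\omega)$, $\omega\in\{0,1\}^\Z$, on which it is conjugate to the shift. There are no decay rates in $[16,\mu]$, and no symmetric ones in $[0,\mu]$. We write $\gamma_\omega$ for the orbit through $p(\omega)$, and $\gamma_0,\gamma_1$ for the orbits of the constant sequences ${\bf0},{\bf1}$. The local manifold of points that approach $\gamma_\omega$ faster than $\e^{-16t}$ is $W(\omega)$.

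(H2) The unstable manifold $W^u$ of a symmetric hyperbolic equilibrium meets $W({\bf0})$ transversally, along an orbit $u_*$. Put $\bar u=\frac12(u_*+u_*^\sharp)$ and $y=\frac12(u_*-u_*^\sharp)$, so that
\begin{equation}\label{odd}
\partial_ty+Ay+K_{\bar u}y=0.
\end{equation}

(H3) There is an {\it outlet}: a symmetric arc of the wall, or a mirror pair of arcs, on which $\fm\ne0$, and $\fs_s\ne0$ for some $s\in(0,\mu)$. Here, for smooth solenoidal $\varphi$ supported near the outlet, $\fm=\fm_1-\fm_0$ and
\begin{align*}
\fm_i(\varphi)&=\hbox{time mean of }\ a^0(\gamma_i,\varphi)+\tfrac12\<K_{\gamma_i}\gamma_i,\varphi\>-(f,\varphi),\\
\fs_s(\varphi)&=\int_\R\e^{st}\big(a^0(y,\varphi)+\<K_{\bar u}y,\varphi\>-s(y,\varphi)\big)\dd t.
\end{align*}
\end{definition}

The functionals $\fm$ and $\fs_s$ depend only on the trace of $\varphi$. They are the difference of the two mean tractions and the Laplace transform of the traction of $y$. By boundary regularity they are represented by smooth fields on the wall, for which we use the same symbols. Since $\fs_s$ is analytic in $s$, it vanishes only at isolated values of $s$.

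Shrink the medium of Proposition \ref{chaos}, using the scaling of the equations, until every positive decay rate of its horseshoe exceeds $17$. Take two mirror copies, and let $u_*$ be $u_1(t)$ in one and the mirror image of $u_1(t+\tau_0)$ in the other. The result is $\mu$-chaotic for every $\mu\in(16,17)$. In particular (H2) holds, because in each copy the unstable manifold contains the direction of the flow and is therefore transverse to the strong stable leaves of $\gamma_0$. {\it This fixes the force for the rest of the paper.}

We use the following standard consequences of (H1) and (H2).

\begin{lemma}\label{hyp}
Add sealed unforced rooms to a $\mu'$-chaotic medium. Suppose that their only eigenvalue in $[0,\mu']$ is an antisymmetric eigenvalue $\mu\in(16,\mu')$, of multiplicity $n\ge0$. Then the following hold in all nearby media, with uniform constants $C$ and $\vartheta<1$, and with continuous dependence on $\omega$ and on the medium.
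\begin{enumerate}
\item[(i)] The horseshoe and the equilibrium persist. The decay rates in $[16,\mu']$ are close to $\mu$, and belong to an $n$-dimensional invariant bundle $E(\omega)$ of antisymmetric vectors.
\item[(ii)] If $\omega_k=\omega'_k$ for all $k\ge-l$, then $p$ and $E$ differ at $\omega$ and $\omega'$ by at most $C\vartheta^l$. If moreover $\omega'={\bf0}$, then $\|p(\omega)-p({\bf0})\|\le C\e^{-\mu'\tau_0l}$.
\item[(iii)] For $\omega$ near ${\bf0}$ there is an orbit $u_\omega$ in $W^u$, continuing $u_*$, with
$$
u_\omega(t)=\gamma_\omega(t)+\xi_\omega(t)+O(\e^{-\mu't})\qquad(t\ge0),
$$
where $\xi_\omega$ is a solution of the linearised equation that lies in $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{stable} the Poincar\'e maps are $C^2$ close, and exponential dichotomies persist (Henry, 1981, \S7.6). The orbit of $p(\omega)$, the projections of the dichotomies and the manifolds $W(\omega)$ are given by contractions on spaces of sequences (Steinlein \& Walther, 1990). Running the same contractions with exponential weights gives (ii).

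By transversality $W^u$ meets $W(\omega)$. The difference between the resulting orbit and that of $p(\omega)$ solves the linearised recursion with an error $O(\e^{-32t})$. The dichotomy at $\mu'<32$ provides a solution of this inhomogeneous recursion that is $O(\e^{-\mu't})$. What remains is a homogeneous solution that is $O(\e^{-16t})$, and so it lies in $E$ up to $O(\e^{-\mu't})$. As $\tau$ is a symmetric function, the return times of the two orbits differ by $O(\e^{-\mu't})$, and (iii) follows after a translation of time.
\end{proof}

\subsection{The corridor}

We enclose the chain in an annular corridor, which will also carry the outlet on to the next stage.

\begin{lemma}\label{corridor}
Take a $\mu'$-chaotic medium with outlet $S$, and $\mu\in(16,\mu')$ with $\fs_\mu\ne0$. Let $R$ be a new symmetric room adjoining $S$, with two further symmetric boundary arcs $S'$ and $S''$. Let $g_1$ and $g_2$ be a symmetric and an antisymmetric boundary datum on $S'$. Then there is a friction in $R$, vanishing near $S''$, such that for every screen on $S$ of large resistance the enlarged medium is $\mu'$-chaotic with outlet $S''$, and
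$$
\fm(g_1)\ne0,\qquad\fs_\mu(g_2)\ne0.
$$
\end{lemma}

\begin{proof}
Choose $m$ so that the eigenvalues of $R$ exceed $17$. Then (H1) and (H2) persist, by Lemma \ref{hyp} with $n=0$. For smooth $\psi\in V(R)$, test the equation for $\gamma_i$ with $\psi-\varphi/\sigma$ and average in time. By \eqref{key} and Lemma \ref{leak}, the mean $\overline{\gamma_i}$ satisfies
\begin{equation}\label{mean}
\sigma\,(\overline{\gamma_i},-\Delta\psi+m\psi+\nabla\pi)_R\to\fm_i(\chi\tr(\psi)),
\end{equation}
where the right-hand side refers to the sealed medium. In the same way \eqref{odd} gives
$$
\sigma\int_\R\e^{\mu t}(y,-\Delta\psi+(m-\mu)\psi+\nabla\pi)_R\dd t\to\fs_\mu(\chi\tr(\psi)).
$$
Indeed $y=O(\e^{-\mu't})$ uniformly, and the term $\sigma\<K_{\bar u}y,\psi\>$ is bounded by $C\sigma\|\bar u\|_{L^2(R)}\|y\|_{L^2(R)}$, so it disappears in the limit.

Hence $\sigma(\overline{\gamma_1}-\overline{\gamma_0})$ and $\sigma\int\e^{\mu t}y\dd t$, tested against fields smooth on $\overline R$, converge to the solutions $U_1$ and $U_2$ of the homogeneous Stokes equations with frictions $m$ and $m-\mu$ and boundary values $-\chi\fm$ and $-\chi\fs_\mu$. The quadratic terms are again negligible, so on $S'$ and $S''$ the new functionals $\sigma\fm$ and $\sigma\fs_\mu$ converge to $\tr(U_1)$ and $\tr(U_2)$. These are non-trivial on $S''$ by Lemma \ref{ucp}. By Lemma \ref{generic}(iii) we can choose $m$ so that $\int g_i\cdot\tr(U_i)\ne0$ for $i=1,2$.
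\end{proof}

\subsection{The chain}

A flow $u$ that leaks into a room changes the decay rate of its normalised eigenfunction $e$, to first order, by $\<K_ue,e\>=-(u,(e\cdot\nabla)e)$. We need a room in which this effect is present.

\begin{lemma}\label{first}
Let $\mu\in(16,17)$ and let $S'$ be a symmetric arc of the unit circle. There is a symmetric friction in the unit disc, as close to a constant as we wish, whose lowest eigenvalue is $\mu$ and which has the following property. If $e$ is the eigenfunction, and $b\in V$ solves $-\Delta b+mb+\nabla\pi=(e\cdot\nabla)e$, then $\tr(b)$ is not a constant multiple of $\nn$ on $S'$.
\end{lemma}

\begin{proof}
Let $g$ be a symmetric tangential boundary datum on $S'$, and let $U$ solve the homogeneous Stokes equations with friction $m$ and boundary values $g$. Since $(U,(e\cdot\nabla)e)=-\int g\cdot\tr(b)$, it is enough to make the left-hand side non-zero.

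For constant $m$ we have $e=J(r)x^\perp/r$, where $J\ne0$ on $(0,1)$ and $J'(1)\ne0$. Then $(e\cdot\nabla)e$ is the gradient of a radial function, and our quantity vanishes. It follows that $Y=(\nabla U+\nabla U^T)e$ is orthogonal to $e$. So there is $\zeta\in V$, orthogonal to $e$, with $(A-\mu)\zeta=Y$ modulo gradients.

The derivative of our quantity with respect to $m$ in the direction $\delta$ is $\int\delta\,e\cdot\zeta$. This is unchanged if a constant is added to $\delta$ to keep the eigenvalue fixed. If it vanished for every even $\delta$, then $\zeta$ would have no angular component, and so $\zeta=0$. Then $Y$ would be a gradient. But on the unit circle $\curl Y=2J'(1)\partial_\theta g_\theta\not\equiv0$.
\end{proof}

Start from a $\mu'$-chaotic medium, and fix $\mu\in(16,\mu')$ with $\fs_\mu\ne0$. Let $R_1$ be the room of Lemma \ref{first}, with $S'$ on its left. To its right, along the axis, place rooms $R_2,\dots,R_n$. These are translates of a unit disc with a small dent that fits the preceding room.

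Give these rooms nearly constant frictions for which the lowest eigenvalue is $\mu$, and let $e_i$ be the normalised eigenfunctions. Applying Lemma \ref{generic}(ii) to $R_2,\dots,R_n$ in turn, we arrange that $\int\chi\,\tr(e_i)\cdot\tr(e_{i+1})\ne0$ on each common arc.

Surround the chain by a corridor that touches it along $S'$. Attach the corridor to the given medium by Lemma \ref{corridor}, with $g_1=\chi\tr(b)$ and $g_2=\chi\tr(e_1)$, and fix that screen. Finally open screens of resistance $\sigma$ on $S'$ and between consecutive rooms, and add a constant friction $d_i/\sigma$ in $R_i$. For large $\sigma$ Lemma \ref{hyp} applies.

Put $\varphi_i=\varphi(e_i)$, and define $h:\HH\to\R^n$ by $h_i(y)=(y,e_i-\varphi_i/\sigma)$. Let
$$
J_{ij}=d_i\delta_{ij}-\int\chi\,\tr(e_i)\cdot\tr(e_j).
$$
This is a symmetric tridiagonal matrix whose off-diagonal entries are non-zero and bounded independently of $n$. Below, $o(1)$ refers to $\sigma\to\infty$ with $n$ fixed. For functions of time it is meant in the norm $\sup_t\|\cdot\|_{L^2(t,t+1)}$.

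\begin{lemma}\label{amp}
(i) Uniformly in $\omega$, the solutions $\xi$ of the linearised equation that lie in $E$ satisfy
\begin{equation}\label{ode}
\frac{\rm d}{{\rm d}t}h(\xi)=-\mu h(\xi)-\sigma^{-1}\big(J+{\rm diag}(\kappa_1(t),\dots,\kappa_n(t))+o(1)\big)h(\xi).
\end{equation}
Here $\kappa_i=\sigma\<K_{\gamma_\omega}e_i,e_i\>$, and $\int_t^{t+1}\sum_i\kappa_i^2$ is bounded independently of $t$, $\sigma$ and $n$.

(ii) The means of $\kappa_1$ over $\gamma_0$ and $\gamma_1$ converge to different limits $\kappa^0$ and $\kappa^1$. The means of $\kappa_2,\dots,\kappa_n$ tend to zero.

(iii) There is $I\ne0$ such that $\sigma h(\xi_\omega(0))\to(I,0,\dots,0)$, uniformly over those $\omega$ with $\omega_k=0$ for all $k\le\sqrt\sigma$.
\end{lemma}

\begin{proof}
Let $\partial_ty+Ay+K_uy=0$. By \eqref{key},
\begin{equation}\label{exact}
\frac{\rm d}{{\rm d}t}h_i(y)+\mu h_i(y)=\sigma^{-1}\Lambda_i(y),
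\end{equation}
where
$$
\Lambda_i(y)=a^0(y,\varphi_i)+\<K_uy,\varphi_i\>-\mu(y,\varphi_i)-d_i(y,e_i)-\sigma\<K_uy,e_i\>.
$$
The first four terms are bounded by $C\|y\|$, and the last by $C\sigma\|u\|_{L^2(R_i)}\|y\|_{L^2(R_i)}$. For $\xi\in E$ we have $\xi=\sum_jh_j(\xi)e_j+o(|h(\xi)|)$. Also $\Lambda_i(e_j)=-J_{ij}-\kappa_i\delta_{ij}+o(1)$ when $u=\gamma_\omega$. Together with Lemma \ref{leak} this proves (i).

For (ii) apply \eqref{mean} in $R_i$, choosing $\psi$ so that $-\Delta\psi+m\psi+\nabla\pi=(e_i\cdot\nabla)e_i$. In the sealed medium there is no flow in the chain, so only the screen $S'$ contributes. We obtain zero for $i\ge2$, and $\kappa^1-\kappa^0=-\fm(g_1)\ne0$.

For (iii) let $y$ be the antisymmetric part of $u_\omega$, and take for $u$ its symmetric part. Integrate \eqref{exact} up to the time $T=\sqrt\sigma$:
$$
\sigma\e^{\mu T}h(y(T))=\int_{-\infty}^T\e^{\mu t}\Lambda(y-1_{t>0}\,\xi_\omega)\dd t+\int_0^T\e^{\mu t}\Lambda(\xi_\omega)\dd t.
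$$
Write $X=\sigma h(\xi_\omega(0))$. By (i) and Lemma \ref{hyp}(iii), the left-hand side is $X+o(|X|)+o(1)$. The last integral is $O(T|X|/\sigma)=o(|X|)$.

In the first integral $y-1_{t>0}\,\xi_\omega$ is bounded, and is $O(\e^{-\mu't})$ uniformly. For each $t$ it converges to the antisymmetric part of $u_*$ in the sealed medium, which vanishes in the chain. So this integral tends to $(\fs_\mu(g_2),0,\dots,0)$, and we take $I=\fs_\mu(g_2)$.
\end{proof}

\section{Attractors with large Assouad dimension}

We can now use the horseshoe to steer the direction of $h$. The constants $C_1,C_2,\dots$ in the next proof depend on the initial medium, on $\mu$ and on the individual rooms, but {\it not on $n$ or $\sigma$}.

\begin{proposition}\label{large}
Given $N$, we can choose $n$ and $d_1,\dots,d_n$ so that the following holds for all large $\sigma$. In the medium just constructed, and in every symmetric medium close enough to it,
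$$
\dA^{\alpha,\beta}(W^u)\ge N\qquad\hbox{for all }\alpha,\beta\ge0.
$$
\end{proposition}

\begin{proof}
We begin with the control system
\begin{equation}\label{control}
h'=-(J+\kappa\Pi)h,\qquad\Pi={\rm diag}(1,0,\dots,0),
\end{equation}
in which $\kappa$ takes values between $\kappa^0$ and $\kappa^1$. Let $\bar\kappa$ be their midpoint. Choose the $d_i$ so that $J+\bar\kappa\Pi$ has diagonal $(-C_1,0,\dots,0)$, with $C_1$ so large that its lowest eigenvalue lies at least $1$ below the others. It is a Jacobi matrix. Its eigenvalues $\nu_1<\dots<\nu_n$ are therefore simple, and the first entries $q_1,\dots,q_n$ of its normalised eigenvectors are non-zero.

Let $\tilde h_k$ be the coordinates of $h$ in this eigenbasis. Put $\kappa=\bar\kappa+\epsilon w$ and $\epsilon\zeta_k=\tilde h_k/\tilde h_1$. Then
$$
\zeta_k'=-(\nu_k-\nu_1)\zeta_k-q_1q_k\,w+O(\epsilon),\qquad k=2,\dots,n.
$$
Without the error term this linear system is controllable, and over a time $3$ it contracts distances by a factor $\e^{-3}<1/16$. For $j=2,\dots,n$ choose a bounded control $w_j$ that steers $0$ to the unit vector $1_j$ in that time. Fix $\epsilon$ small. Then $w_j$ maps the closure of the set of directions $\CC=\{|\zeta|<2\}$ into $\CC_j=\{|\zeta-1_j|<1/4\}\subset\CC$, and the angle between any two of the $\CC_j$ is at least $\epsilon/2$. Moreover the control $w_1=0$, applied for long enough, carries the direction $(1,0,\dots,0)$ into $\CC$.

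These properties survive if each control is replaced by a weakly close one that switches finitely often between $\kappa^0$ and $\kappa^1$. Next replace an interval of length $s$ on which $\kappa=\kappa^i$ by a run of the symbol $i$ that lasts a time $\sigma s+O(1)$. By Lemma \ref{hyp}(ii), during such a run the orbit is within $\sigma^{-2}$ of $\gamma_i$ for all but $O(\log\sigma)$ steps. So Lemma \ref{amp} shows that, in the slow time $t/\sigma$, the coefficients of \eqref{ode} converge weakly to those of \eqref{control}, once the factor $\e^{-\mu t}$ is removed.

For large $\sigma$ we thus obtain words $B_1,\dots,B_n$ with the following properties.
\begin{enumerate}
\item[(a)] For $j\ge2$ the word $B_j$ has length at most $C_2\sigma$. Wherever it occurs in $\omega$, the cocycle on $E$ along it maps the closure of $\CC$ into $\CC_j$.
\item[(b)] If $\omega$ vanishes up to position $\sqrt\sigma$ and continues with $B_1$, then at the end of that word $h(\xi_\omega)$ is non-zero and its direction lies in $\CC$.
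\item[(c)] In the coordinates $h$, the matrix $M(\omega)$ of $\e^{\mu\tau}D\PP|_{E(\omega)}$ satisfies $\|M(\omega)-{\rm Id}\|<C_3/\sigma$.
\end{enumerate}
For fixed $\sigma$ these conditions are open in the medium, by Lemma \ref{hyp} and compactness. The rest of the proof uses only them and that lemma.

For ${\bf j}\in\{2,\dots,n\}^\ell$ let $\omega$ vanish up to position $\sqrt\sigma$, continue with $B_1B_{j_1}\cdots B_{j_\ell}$, and vanish thereafter. Let $x_{\bf j}\in W^u$ and $\xi_{\bf j}$ be the values of $u_\omega$ and $\xi_\omega$ when $\ell'=\lceil C_4\sigma\ell\rceil$ steps have passed since the end of $B_{j_\ell}$. In what follows $c$ and $C$ may depend on $n$ and $\sigma$, but not on $\ell$ or ${\bf j}$.

By Lemma \ref{hyp},
$$
\|x_{\bf j}-p({\bf0})-\xi_{\bf j}\|\le C\e^{-\mu'\tau_0\ell'},
$$
while (a)--(c) give
$$
\|\xi_{\bf j}\|\ge c\exp\big(-\mu\tau_0\ell'-C_5\sigma\ell-2C_3\ell'/\sigma\big).
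$$
Since $\mu'>\mu$, we can choose $C_4$ so that, for large $\sigma$,
\begin{equation}\label{err}
\|x_{\bf j}-p({\bf0})-\xi_{\bf j}\|\le C\e^{-\sigma\ell}\|\xi_{\bf j}\|.
\end{equation}

Let ${\bf j}\ne{\bf j}'$, and consider the last place at which they differ. At the ends of the corresponding words the two directions lie in different sets $\CC_j$, so they make an angle of at least $\epsilon/2$. From then on the two itineraries agree. By (c), a single step changes angles by a factor of at most $1+C_6/\sigma$. By (c) and Lemma \ref{hyp}(ii), the two matrices applied $l$ steps later differ by at most $\min(2C_3/\sigma,C'\vartheta^l)$, where $C'$ and $\vartheta$ do not depend on $\sigma$. Pulled back to the starting time, these discrepancies total
$$
O\Big(\sum_{l\ge0}(1+C_6/\sigma)^{l+1}\min(\sigma^{-1},\vartheta^l)\Big)=O(\sigma^{-1}\log\sigma),
$$
which is less than $\epsilon/4$ for large $\sigma$. At most $C_2\sigma\ell+\ell'$ steps remain. Hence
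\begin{equation}\label{angle}
\hbox{the angle between $h(\xi_{\bf j})$ and $h(\xi_{{\bf j}'})$ is at least }c\,\e^{-C_7\ell}.
\end{equation}

The norms $\|\xi_{\bf j}\|$ lie between $\e^{-C\ell}$ and $C$. So at least $(n-1)^\ell/(C\ell)$ of them lie in one interval $[r,2r]$, and $\slog r\le C\ell$. Take $\sigma>C_7$ and $\ell$ large. By \eqref{err} and \eqref{angle}, the corresponding points $x_{\bf j}$ lie within $3r$ of $p({\bf0})$ and are at least $cr\e^{-C_7\ell}$ apart. If $W^u$ satisfies \eqref{ah}, it follows that
$$
(n-1)^\ell\le C\,\e^{sC_7\ell}\,\ell^{\,1+\alpha+\beta}
$$
for all large $\ell$. Thus $s\ge\log(n-1)/C_7$. Since $C_7$ does not depend on $n$, this exceeds $N$ when $n$ is large.
\end{proof}

Fix a smooth convex symmetric domain $Q$ that coincides with the strip $|x_2|<3$ for $x_1>0$ and is bounded on the left.

\begin{theorem}\label{bounded}
There is a force $f\in C_c^\infty(\R^2;\R^2)$ and an increasing sequence of smooth bounded domains $\Omega_N\subset Q$, each a convex set with finitely many disjoint closed discs removed, for which the global attractors $\A_N$ of \eqref{nse} satisfy
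$$
\sup_N\dF(\A_N)<\infty\qquad\hbox{and}\qquad\dA^{\alpha,\beta}(\A_N)\ge N\quad\hbox{for all }\alpha,\beta\ge0.
$$
\end{theorem}

\begin{proof}
We construct smooth convex symmetric sets $Q_N$ that increase to $Q$ and agree with it for $x_1<N$. At the same time we construct frictionless $\mu_N$-chaotic media $\Omega_N\subset Q_N$, whose outlet is at the right-hand end of $\partial Q_N$. We start with $Q_0=\emptyset$ and the medium described after Definition \ref{def}, placed inside $Q$.

Given the medium at stage $N-1$, attach a corridor and a chain as in Section 5, with $n$ and $\sigma$ as in Proposition \ref{large}. Place them in $Q_N\setminus Q_{N-1}$, and let the new outlet $S''$ lie on $\partial Q_N$. The result is $\mu_N$-chaotic for some $\mu_N\in(16,\mu)$.

Now remove the friction by Lemma \ref{holes}, leaving $Q_{N-1}$ untouched. If the approximation is close enough, then the conclusion of Proposition \ref{large} persists, and so do (H1) and (H2). So does (H3), since there are no new obstacles near $S''$. This defines $\Omega_N$.

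As $W^u\subset\A_N$, we have the lower bound. The upper bound is \eqref{rosa}, since $f$ is fixed and $\lambda_1\ge\pi^2/36$.
\end{proof}

In particular, any Lipschitz manifold that contains $\A_N$ has dimension at least $N$. Passing to the limit gives our main result.

\begin{theorem}\label{main}
There is a smooth domain $\Omega$, obtained from the channel $Q$ by removing a locally finite family of disjoint closed discs, and a force $f\in C_c^\infty(\R^2;\R^2)$, such that the global attractor $\A$ of \eqref{nse} is compact with $\dF(\A)<\infty$, but
$$
\dA^{\alpha,\beta}(\A)=\dA^{\alpha,\beta}(\A-\A)=\infty\qquad\hbox{for all }\alpha,\beta\ge0.
$$
Consequently $\A$ has no almost bi-Lipschitz embedding into any $\R^k$, and lies in no finite-dimensional Lipschitz manifold.
\end{theorem}

\begin{proof}
We repeat the previous construction with one more requirement. At stage $N$, Proposition \ref{large} supplies a finite set $X_N\subset W^u$ with this property: no set containing $X_N$, or a small enough perturbation of it, satisfies \eqref{ah} with $M=s=\alpha=\beta=N/2$.

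Adding sealed unforced rooms does not change $W^u$. By Lemma \ref{stable}, opening screens of large resistance and applying Lemma \ref{holes} move any finite subset of $W^u$ as little as we please. We can therefore arrange that each point of $X_N$ is continued through the later stages by a Cauchy sequence, and that the limits form an admissible perturbation $X_N'$ of $X_N$.

Let $\Omega=\bigcup_N\Omega_N$. Each point of $X_N'$ is a limit of values $u_k(0)$, where $u_k$ is a complete trajectory in $\A_k$. Since $V(\Omega_k)\subset V(\Omega)$, Lemma \ref{stable} bounds $u_k$ in $L^\infty(\R;V(\Omega))$ and $\partial_tu_k$ in $L^\infty(\R;\HH)$. A subsequence converges weakly, and strongly in $L^2_{\rm loc}$. Every compactly supported test field in $\Omega$ is admissible in $\Omega_k$ for large $k$, so the limit is a bounded complete solution of \eqref{nse} in $\Omega$. Such solutions lie in the attractor. Hence $X_N'\subset\A$ for every $N$, and $\A$ is not almost homogeneous. Nor is $\A-\A$, which contains a translate of $\A$.

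Compactness and the finiteness of $\dF(\A)$ follow from Rosa's theorem \eqref{rosa}. Finally, a set with an almost bi-Lipschitz embedding into $\R^k$ is almost homogeneous (Olson \& Robinson, 2010, Section 3), and a compact subset of a finite-dimensional Lipschitz manifold is homogeneous.
\end{proof}

\section{Conclusion}

We have shown that the finite-dimensionality of the attractor of the two-dimensional Navier--Stokes equations does not extend to the Assouad dimension, even with logarithmic corrections. In the class of domains for which \eqref{rosa} holds, the H\"older embedding theorem cannot be improved to an almost bi-Lipschitz one. In bounded domains neither the Assouad dimension of the attractor nor the dimension of an inertial manifold is controlled by the force, the viscosity and the Poincar\'e constant.

Our construction leaves the following questions open.
\begin{enumerate}
\item Can $\dA(\A)$ be infinite in a bounded domain, or on the torus, with a steady force? Our slow modes accumulate at a finite decay rate, which is impossible when the Stokes operator has compact inverse.
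\item Can $\dA(\A)$ be bounded in terms of $\|f\|$ and the area of $\Omega$?
\item Mirror symmetry is essential to our argument. In a given domain, is $\A$ almost homogeneous for a prevalent set of forces?
\item Does Theorem \ref{main} hold in a straight channel without obstacles?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ABC} D. Albritton, E. Bru\'e \& M. Colombo (2022) Non-uniqueness of Leray solutions of the forced Navier--Stokes equations. {\it Ann. of Math.} {\bf196}, 415--455.

\bibitem{Al} G. Allaire (1991) Homogenization of the Navier--Stokes equations in open sets perforated with tiny holes, I. {\it Arch. Rational Mech. Anal.} {\bf113}, 209--259.

\bibitem{ACST} A. Arneodo, P. Coullet, E. Spiegel \& C. Tresser (1985) Asymptotic chaos. {\it Physica D} {\bf14}, 327--347.

\bibitem{CM} D. Cioranescu \& F. Murat (1982) Un terme \'etrange venu d'ailleurs. In {\it Nonlinear partial differential equations and their applications}, Coll\`ege de France Seminar, Vol.~II, Pitman.

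\bibitem{CdV} Y. Colin de Verdi\`ere (1987) Construction de laplaciens dont une partie finie du spectre est donn\'ee. {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf20}, 599--615.

\bibitem{EKZ} A. Eden, V. Kalantarov \& S. Zelik (2013) Counterexamples to regularity of Ma\~n\'e projections in the theory of attractors. {\it Russian Math. Surveys} {\bf68}, 199--226; arXiv:1108.0217.

\bibitem{FO} C. Foias \& E. Olson (1996) Finite fractal dimension and H\"older--Lipschitz parametrization. {\it Indiana Univ. Math. J.} {\bf45}, 603--616.

\bibitem{FT} C. Foias \& R. Temam (1977) Structure of the set of stationary solutions of the Navier--Stokes equations. {\it Comm. Pure Appl. Math.} {\bf30}, 149--164.

\bibitem{Fu} R. Fukano (2026) Almost homogeneity characterizes almost bi-Lipschitz Euclidean embeddability. arXiv:2610.40601.

\bibitem{GI} A. Gorodetski \& Yu. Ilyashenko (1999) Certain new robust properties of invariant sets and attractors of dynamical systems. {\it Funct. Anal. Appl.} {\bf33}, 95--105.

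\bibitem{GH} J. Guckenheimer \& P. Holmes (1983) {\it Nonlinear oscillations, dynamical systems, and bifurcations of vector fields}. Springer.

\bibitem{He} D. Henry (1981) {\it Geometric theory of semilinear parabolic equations}. Lecture Notes in Math. 840, Springer.

\bibitem{HK} B. Hunt \& V. Kaloshin (1999) Regularity of embeddings of infinite-dimensional fractal sets into finite-dimensional spaces. {\it Nonlinearity} {\bf12}, 1263--1275.

\bibitem{IR} S. Ib\'a\~nez \& J. A. Rodr\'\i guez (2005) Shil'nikov configurations in any generic unfolding of the nilpotent singularity of codimension three on $\R^3$. {\it J. Differential Equations} {\bf208}, 147--175.

\bibitem{KISZ} A. Kostianko, A. Ilyin, D. Stone \& S. Zelik (2025) Multi-vortices and lower bounds on the attractor dimensions for 2D Navier--Stokes equations. arXiv:2507.04645.

\bibitem{KZ} A. Kostianko \& S. Zelik (2018) Inertial manifolds for 1D reaction-diffusion-advection systems, II: periodic boundary conditions. {\it Commun. Pure Appl. Anal.} {\bf17}, 285--317.

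\bibitem{NSC} {\it The Navier--Stokes equations are chaotic} (2026). Preprint, arXiv:2612.09214.

\bibitem{OR} E. Olson \& J. C. Robinson (2010) Almost bi-Lipschitz embeddings and almost homogeneous sets. {\it Trans. Amer. Math. Soc.} {\bf362}, 145--168; arXiv:0705.0424.

\bibitem{OA} OpenAI (2026) A doubling Hilbert subset with no finite-dimensional bi-Lipschitz embedding. Preprint, github.com/openai/math.

\bibitem{Ro} R. Rosa (1998) The global attractor for the 2D Navier--Stokes flow on some unbounded domains. {\it Nonlinear Anal.} {\bf32}, 71--85.

\bibitem{Sh} L. P. Shilnikov (1965) A case of the existence of a denumerable set of periodic motions. {\it Soviet Math. Dokl.} {\bf6}, 163--166.

\bibitem{SW} H. Steinlein \& H.-O. Walther (1990) Hyperbolic sets, transversal homoclinic trajectories, and symbolic dynamics for $C^1$-maps in Banach spaces. {\it J. Dynam. Differential Equations} {\bf2}, 325--365.

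\bibitem{Uh} K. Uhlenbeck (1976) Generic properties of eigenfunctions. {\it Amer. J. Math.} {\bf98}, 1059--1078.

\bibitem{Vi} M. Vishik (2018) Instability and non-uniqueness in the Cauchy problem for the Euler equations of an ideal incompressible fluid, I and II. arXiv:1805.09426, arXiv:1805.09440.

\bibitem{Wi} D. Wilczak (2006) The existence of Shilnikov homoclinic orbits in the Michelson system: a computer assisted proof. {\it Found. Comput. Math.} {\bf6}, 495--535.

\end{thebibliography}

\end{document}
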